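\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{The maximal number of unstable hyperplanes\\
of a Steiner bundle of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest finite number of unstable hyperplanes that a Steiner
sheaf on $\P^n=\P^n(\C)$ with $h$ sections can have, for every $n$, without
restriction on the rank, as soon as $h$ is large compared with $n$.
Equivalently, we determine the largest number of points in a finite linear
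section of given large dimension of a Segre variety $\P^m\times\P^n$, with $m$
arbitrary. On the projective plane we give the sharp bound in every rank, and we
show that the bundles attaining it are generalized logarithmic bundles.
\end{abstract}
{\small Keywords: Steiner bundles, unstable hyperplanes, generalized logarithmic
bundles, Segre varieties.}

\section{Introduction}
The Torelli theorem of Dolgachev and Kapranov \cite{DK} is governed by a
counting statement, due to Vall\`es \cite{V1} and to Ancona and Ottaviani
\cite{AO}: a Steiner bundle $E$ of rank $n$ on $\P^n$ has either infinitely many
unstable hyperplanes or at most $h^0(E)+1$, and the extremal bundles are
logarithmic. In rank greater than $n$, Vall\`es \cite{V2} constructed
generalized logarithmic and Schwarzenberger bundles, Arrondo \cite{A} found the
sharp bound for the \emph{dimension} of the locus of unstable hyperplanes, and
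Lazarsfeld and Sheridan \cite{LS} computed this locus for the bundles attached
to sufficiently positive line bundles. This article finds the sharp bound for
the \emph{number} of unstable hyperplanes.

\smallskip

Unstable hyperplanes are the points of a linear section of a Segre variety
(section \ref{background}). The degree of that variety bounds their number (see
for instance \cite{SS}), and we know of no better bound in higher rank. The
degree is the right answer only for sections of complementary dimension; the
problem is to control the overdetermined ones. For systems of quadrics, the
analogous problem is the origin of the conjectures of Eisenbud, Green and Harris
\cite{EGH}, for which a proof is given in \cite{O}. Our equations contain no
regular sequence cutting out a finite set, and we do not use that work.

\smallskip

Two estimates are needed. The first (section \ref{first}) is of
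Cayley--Bacharach type. It measures how many solutions are lost when a moderate
number of equations is added to a square system (prop.~\ref{loss}). The second
(section \ref{second}) shows that a system with very many solutions is always
close to a square one (prop.~\ref{project}).

\smallskip

Together they give the main result (section \ref{unstable}, theorem \ref{main}):

\smallskip

{\it Let $E$ be a Steiner sheaf of any rank on $\P^n$, $n\ge2$, with finitely
many unstable hyperplanes. Write $h^0(E)=sn+i+1$ with $0\le i<n$. If $s$ is large
compared with $n$, then $E$ has at most
$$\binom{s+n}{n}+\binom{s+i}{i-1}$$
unstable hyperplanes, and this number is attained.}

\smallskip

The second term is $0$ for $i=0$. Some lower bound on $s$ is necessary in
general, and we do not compute the best one. For $n=2$ none is needed. Our
extremal examples are vector bundles when $i=0$ or $n=2$; in the other cases we
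only construct sheaves.

\smallskip

The last part (section \ref{plane}) solves the ``Schottky problem'' for the
bundles $E_{r+1}(Z)$ of \cite{V2} on the plane, that is, it recognizes them
among all Steiner bundles (theorem \ref{schottky}):

\smallskip

{\it A Steiner bundle $E$ of rank $r+2$ on $\P^2$ with finitely many unstable
lines has at most $c_1(E)+\binom{r+3}{2}$ of them, counted with multiplicity.
Equality holds if and only if $E\simeq E_{r+1}(Z)$ for a finite scheme $Z$ lying
on no curve of degree $r+2$.}

\section{Background}\label{background}
Throughout, $n\ge 2$ and $V=H^0(O_{\P^n}(1))$. The points of $\P^{n\vee}$ are
the lines $[v]$ of $V$, and the points of $\P^n$ are given by linear forms
$\ell\in V^*$. We write $\sigma_d(j)$ for the dimension of the space of forms of
degree $j$ in $d$ variables. Thus $\sigma_0(j)=0$ for $j>0$, and
$\sum_{j\le k}\sigma_d(j)=\sigma_{d+1}(k)$. The symbols $O(\cdot)$ and
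$o(\cdot)$ depend on $n$ only.

\begin{defi}
A Steiner sheaf is a sheaf $E$ with a resolution
$$0\longrightarrow A^*\otimes O_{\P^n}(-1)\longrightarrow L^*\otimes O_{\P^n}
\longrightarrow E\longrightarrow 0 .$$
It is a Steiner bundle if it is locally free. A hyperplane $H$ is unstable if
$\mathrm{Hom}(E,O_H)\neq0$. The set of unstable hyperplanes is denoted by
$W(E)\subset\P^{n\vee}$.
\end{defi}
We put $m=\dim A=c_1(E)$, $h=\dim L=h^0(E)$ and $\rho=h-m$, the rank of $E$.
The following theorem is our model; it is not used in the proofs.

\begin{thm}[\cite{V1}, \cite{AO}]\label{old}
Let $E$ be a Steiner bundle of rank $n$ with $W(E)$ finite. Then
$|W(E)|\le h+1$, with equality if and only if $E$ is logarithmic.
\end{thm}

The resolution is a linear map $L\to A\otimes V$. Suppose that $W(E)$ is finite.
Then this map is injective, and
$$W(E)=\{[v]\ :\ w\otimes v\in L\ \text{for some}\ 0\ne w\in A\}.$$
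This is the support of the sheaf $\mathcal M$ on $\P^{n\vee}$ attached to the
graded module
$$M=(A^*\otimes \Sym V^*)/(L^\perp),\qquad M_0=A^*,\quad M_1=L^* .$$
The number of unstable hyperplanes \emph{counted with multiplicity} is
$w(E)=\len\mathcal M$.

Fix a general $\ell\in V^*$, and put $\bar V=\ker\ell$ and $S=\Sym \bar V^*$, a
polynomial ring in $n$ variables. Contraction with $\ell$ maps $L$ onto $A$. Its
kernel $\bar L\subset A\otimes\bar V$ has dimension $\rho$. It contains no
tensor of rank one, because $\ell$ vanishes at no point of $W(E)$.

For any subspace $\Lambda\subset A'\otimes\bar V$ without tensors of rank one,
the module
$$P(\Lambda)=(A'^*\otimes S)/(\Lambda^\perp)$$
has finite length, and $P(\Lambda)_1=\Lambda^*$. As $M/\ell M=P(\bar L)$, we
have
\begin{equation}\label{basic}
|W(E)|\le w(E)=\len P(\bar L)-\len(0:_M\ell).
\end{equation}

\begin{lem}[Buchsbaum--Rim]\label{BR}
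Let $\Lambda\subset\C^a\otimes\bar V$ contain no tensor of rank one. Then
$P(\Lambda)$ is a quotient of a module
$B=\coker(\beta:S(-1)^{a+n-1}\to S^a)$ such that $\beta$ is injective in degrees
$\le a$. Moreover
$$\dim B_j=(a-j)\,\sigma_{n-1}(j)\quad(0\le j\le a),\qquad
\len B=\sigma_{n+1}(a-1).$$
\end{lem}
\begin{proof}
The space $\Lambda^\perp$ generates the bundle $O(1)^a$ on $\P^{n-1}$, so
$a+n-1$ general elements of it do as well. They define $\beta$. The cokernel has
finite length, hence is resolved by the Buchsbaum--Rim complex (\cite{E},
thm.~A2.10), whose next term is a sum of copies of $S(-a-1)$. The formulas
follow from $(n-1)\sigma_n(j-1)=j\,\sigma_{n-1}(j)$.
\end{proof}

\section{Elementary estimate I}\label{first}
We estimate the length that $B$ loses when linear relations are added. Put
$\nu=4^{n-1}$.

\begin{pro}\label{loss}
Let $e\ge1$, $0\le r\le n-2$ and $a\ge4\nu(e+1)$. Let
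$\Lambda\subset\C^a\otimes\bar V$ contain no tensor of rank one, and assume that
$\dim\Lambda\le(n-1)(a-1-e)+r$. Then at least one of the following holds:
\begin{enumerate}
\item[1)] $\len P(\Lambda)\le\sigma_{n+1}(a-1)-(e+1)\,\sigma_n(a-2\nu(e+1))$;
\item[2)] $\dim P(\Lambda)_j\le(a-e-j)\,\sigma_{n-1}(j)+\sigma_r(j)$ for
$1\le j\le a-e$.
\end{enumerate}
\end{pro}
\begin{rem}\upshape
Roughly, $n-1$ additional relations cost at least as much as one generator.
\end{rem}
We need a lemma. Its proof is a Borel degeneration, as in \cite{H}.

\begin{lem}\label{borel}
Let $\mathcal S\subset\Omega_{\P^{n-1}}^{\oplus a}$ be a subsheaf of rank
$\delta=e(n-1)-r$, where $0\le r\le n-2$. For $j\ge1$,
$$h^0(\mathcal S(j))\le\delta\,\sigma_n(j-1)-e\,\sigma_{n-1}(j)+\sigma_r(j).$$
\end{lem}
\begin{proof}
Let $y_1,\dots,y_n$ be coordinates. Consider the product of the torus scaling
the $a$ summands and the Borel group preserving the flag
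$\langle y_1\rangle\subset\langle y_1,y_2\rangle\subset\cdots$. It has a fixed
point in the closure of the orbit of $\mathcal S$ in the Quot scheme. By
semicontinuity we may assume that $\mathcal S$ is fixed. Then
$\mathcal S=\bigoplus\mathcal S_u$, where $\mathcal S_u\subset\Omega$ is
Borel-invariant, of some rank $\lambda_u\le n-1$.

The Borel group is transitive on $\{y_1\ne0\}$. In the cotangent space at
$(1:0:\dots:0)$, the only subspace of dimension $\lambda$ invariant under the
stabilizer is $\langle dy_2,\dots,dy_{\lambda+1}\rangle$. So $\mathcal S_u$
agrees generically with the sheaf of syzygies of $y_1,\dots,y_{\lambda_u+1}$.
The latter is saturated in $\Omega$, so it contains $\mathcal S_u$. Counting its
sections gives
$$h^0(\mathcal S_u(j))\le\lambda_u\,\sigma_n(j-1)-\psi(\lambda_u),\qquad
\psi(\lambda)=\sigma_{n-1}(j)-\sigma_{n-1-\lambda}(j).$$
The function $\psi$ is concave, since
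$\sigma_{d+1}(j)-\sigma_d(j)=\sigma_{d+1}(j-1)$ is nondecreasing in $d$. Given
$\sum\lambda_u=\delta$, the sum $\sum\psi(\lambda_u)$ is therefore smallest when
$e-1$ of the $\lambda_u$ equal $n-1$, one equals $n-1-r$, and the others vanish.
Its value is then $e\sigma_{n-1}(j)-\sigma_r(j)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{loss}]
Take $B$ and $\beta$ from lemma \ref{BR}. The kernel of $B_1\to P(\Lambda)_1$
contains a subspace $Y$ of dimension $\delta=e(n-1)-r$. It suffices to prove the
bounds for $B/SY$. Choose a linear lifting $y\mapsto\tilde y$ of $Y$ to $S_1^a$.
We first observe:
\begin{quote}
$(*)$ if $y\in Y$ is killed by nonzero forms $f,g$ with
$\deg f+\deg g\le a-1$, then it is killed by $\gcd(f,g)$.
\end{quote}
Indeed, write $f\tilde y=\beta(u)$ and $g\tilde y=\beta(u')$. Then $gu=fu'$, as
$\beta$ is injective in degrees $\le a$. So $f/\gcd(f,g)$ divides $u$, which
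proves $(*)$. For each $y\in Y$, let $f_y$ be a nonzero form of least degree
killing $y$.

\smallskip
\emph{Suppose that $t=\deg f_y>e$ for some $y$.} Put $t_0=\nu(e+1)\le a/4$.
If $t\le t_0$, then by $(*)$ the annihilator of $y$ equals $(f_y)$ in degrees
$\le a-1-t$. Hence
$$\len Sy\ge\sum_{j\le a-1-t}\bigl(\sigma_n(j)-\sigma_n(j-t)\bigr)
\ge t\,\sigma_n(a-2t)\ge(e+1)\,\sigma_n(a-2t_0).$$
If $t>t_0$, the annihilator still equals $(f_y)$ in degrees
$\le J=\lfloor(a-1)/2\rfloor$. As $J-t_0+1\ge a/4$, we get
$$\len Sy\ge\sum_{j\le J}\bigl(\sigma_n(j)-\sigma_n(j-t_0)\bigr)
\ge t_0\,\sigma_n(J-t_0+1)\ge(e+1)\,\sigma_n(a).$$
In both cases 1) holds.

\smallskip
\emph{Suppose that $\deg f_y\le e$ for all $y$.} Choose $y$ with $\deg f_y$
maximal, and put $f=f_y$. We claim that $f$ kills every $y'\in Y$. By $(*)$, for
each $c\in\C$ the form $f_{y+cy'}$ divides $ff_{y'}$. So two values of $c$ give
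proportional forms. Such a form kills $y$ and $y'$. It is then a multiple of $f$
by $(*)$, and proportional to $f$ by maximality. This proves the claim.

Let $U=\mathrm{im}(\beta)_1\oplus\tilde Y\subset S_1^a$, and let
$\mathcal E\subset\Omega^{\oplus a}$ be the kernel of $U\otimes O(-1)\to O^a$ on
$\P^{n-1}$. For $1\le j\le a$,
$$\dim(B/SY)_j=\dim B_j-\delta\,\sigma_n(j-1)+h^0(\mathcal E(j)).$$
For $y$ in a basis of $Y$, the relations $f\tilde y\in\mathrm{im}\,\beta$ give
$\delta$ generically independent sections of $\mathcal E(1+\deg f)$. Let
$\mathcal S\subset\mathcal E$ be the saturated subsheaf of rank $\delta$ that
they define. Let $u$ be a section of $\mathcal E(j)$, with $j\le a-e$.
Subtracting from $fu$ a combination of these $\delta$ sections, we remove its
component along $\tilde Y$. What remains is an element of $\ker\beta$ of degree
$\le a$, so it is zero. Thus $H^0(\mathcal E(j))=H^0(\mathcal S(j))$, and lemma
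\ref{borel} gives 2).
\end{proof}

\begin{cor}\label{numerical}
There are $\varepsilon,\gamma>0$, depending only on $n$, with the following
property. Let $0\le i<n$ and $i<b\le\varepsilon s$. If
$\Lambda\subset\C^{s+1+b}\otimes\bar V$ contains no tensor of rank one and
$\dim\Lambda\le s(n-1)+i-b$, then
$$\len P(\Lambda)\le\sigma_{n+1}(s)-\gamma\, b\,s^{n-1}.$$
\end{cor}
\begin{proof}
Put $a=s+1+b$ and write $nb-i=e(n-1)-r$ with $0\le r\le n-2$. Then
$e-b=\lceil(b-i)/(n-1)\rceil$ lies between $b/(2n)$ and $b$. Proposition
\ref{loss} applies if $\varepsilon\le1/(12\nu)$. In its second case, we bound
the degrees $j>a-e$ by $\dim B_j$ and obtain
$$\len P(\Lambda)\le\sigma_{n+1}(a-1-e)+e+(1+e^2)\,\sigma_{n-1}(a).$$
So in both cases
$$\len P(\Lambda)\le\sigma_{n+1}(s)-(e-b)\frac{s^{n-1}}{(n-1)!}
+O(b^2s^{n-2}),$$
and it is enough to take $\varepsilon$ small.
\end{proof}

\section{Elementary estimate II}\label{second}
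In this section $E$ is a Steiner sheaf with $W=W(E)$ finite, and $h=sn+i+1$ with
$0\le i<n$. The first estimate requires $m$ to be close to $s$, whereas a priori
$m$ may be as large as $h$. The next proposition removes this difficulty.

\begin{pro}\label{project}
Suppose that $|W|\ge s^n/n!$. Then there is a linear map $\pi:A\to\C^a$, with
$a\le s+o(s)$, such that $(\pi\otimes1)(\varphi)$ has rank at least two for
every nonzero $\varphi\in\bar L$.
\end{pro}

For $\alpha\in A^*$ and $[v]\in\P^{n\vee}$, let $T_\alpha(v):L\to V/\C v$ be
contraction with $\alpha$ followed by reduction modulo $v$. Then $[v]\in W$ if
and only if the maps $T_\alpha(v)$ have a nonzero common kernel.

We select a square subsystem greedily, as one does to define the Cartan
characters of a tableau. Let $F$ be the function field of $\P^{n\vee}$, and let
$T_\alpha$ denote the map at the generic point. Put $K_0=L\otimes F$. As long as
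$K_{j-1}\ne0$, choose $\alpha_j\in A^*$ so that $I_j=T_{\alpha_j}(K_{j-1})$ has
the largest possible dimension $d_j$, and put
$K_j=K_{j-1}\cap\ker T_{\alpha_j}$. Since $W\ne\P^{n\vee}$, this stops after
some number $q$ of steps, with
$$n\ge d_1\ge\dots\ge d_q\ge1,\qquad \sum d_j=h .$$
Let $q_d$ be the number of $j$ with $d_j=d$. Note that $q_n\le s+1$. Put
$$\kappa=\max_{[v]\in\P^{n\vee}}\ \dim\bigcap_{j\le q_n}\ker T_{\alpha_j}(v),$$
and fix a point $[v_0]$ where this maximum is attained.

Given coordinates $x_0,\dots,x_n$ on $V$, we work in the chart
$v=(1,x_1,\dots,x_n)$. If $\varphi_{\alpha,0},\dots,\varphi_{\alpha,n}$ are the
coordinates of $\alpha(\varphi)\in V$, then $T_\alpha(x)\varphi$ has the
coordinates $\varphi_{\alpha,l}-x_l\varphi_{\alpha,0}$, $1\le l\le n$. Let
$\Psi(x)$ be the $h\times h$ matrix formed by the first $d_j$ rows of each
$T_{\alpha_j}(x)$. Its homogeneous linear part has rank at most $q$ over $F$.

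\begin{lem}\label{factor}
The coordinates can be chosen so that the chart contains $W$ and $[v_0]$, so
that $\det\Psi\neq0$, and so that for $0\le t<h$ the minors of size $h-t$ of
$\Psi$ have a common factor of degree at least $q-q_n-(n-1)t$.
\end{lem}
\begin{proof}
Suppose that $d_j=d_{j+1}$. By maximality of $d_j$ we have
$T_{\alpha_{j+1}}(K_{j-1})=I_{j+1}$. The image of $K_{j-1}$ under
$T_{\alpha_j+\alpha_{j+1}}$ contains the image $I_{j+1}$ of $K_j$, so it equals
$I_j+I_{j+1}$. By maximality again, $I_j=I_{j+1}$. Hence $I_j$ depends only on
$d=d_j$; call it $I^{(d)}$. If $j_0$ is the first index with $d_{j_0}=d$, then
maximality also gives $T_{\alpha_j}(K_{j_0-1})=I^{(d)}$ whenever $d_j=d$.

Let $d<n$ with $q_d>0$. The preimage of $I^{(d)}$ in $V\otimes F$ has dimension
$d+1$ and contains $v$. Let $\omega_d$ be its Pl\"ucker vector, written with
coprime homogeneous polynomials. It is not constant, because
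$\omega_d(v)\wedge v=0$ for all $v$ and $d+1<\dim V$. Choose a point
$[v_1]\notin W\cup\{[v_0]\}$ at which no $\omega_d$ vanishes, and take the
coordinates general subject to $x_0(v_1)=0$. The chart then contains $W$ and
$[v_0]$. As $d+1\ge2$, the form
$D_d=\langle\omega_d,x_0\wedge\dots\wedge x_d\rangle$ does not vanish at $v_1$.
So $D_d$ is a nonconstant polynomial on the chart; let $g_d$ be an irreducible
factor of it. Since $D_d\ne0$, the first $d$ coordinates are injective on
$I^{(d)}$. It follows that $\det\Psi\ne0$.

We show that $\prod_{d<n}g_d^{\max(q_d-t,0)}$ divides the minors of size $h-t$.
This suffices, since $\sum_{d<n}q_d=q-q_n$. Let $g$ be irreducible, and consider
the discrete valuation ring $\mathcal O=\C[x]_{(g)}$. The matrix $\Psi$ is block
triangular for the filtration of $L\otimes\mathcal O$ induced by the $K_j$.
Group the blocks according to the value $d$ of $d_j$. Then $C=\coker\Psi$ has a
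filtration whose quotients $C_d$ are the cokernels of these groups of blocks.

If $g_d$ is proportional to $g$, the projection
$I^{(d)}\cap\mathcal O^n\to\mathcal O^d$ has determinant $D_d$ up to a unit, so
it is not onto. Each of the $q_d$ blocks factors through this projection. Hence
$C_d$ surjects onto $(\mathcal O/g)^{q_d}$.

The valuation of a minor of size $h-t$ is at least the length of $C/C'$, where
$C'$ is generated by the $t$ basis vectors of the omitted rows. Every
subquotient of $C'$ is generated by $t$ elements. So this length is at least the
sum of $\max(q_d-t,0)$ over the $d$ with $g_d$ proportional to $g$.
\end{proof}

The next lemma separates points by the classical Bezoutian determinant.

\begin{lem}\label{separate}
Let $R\ge1$ and $t=R+n<h$. Let $W'\subset W$ be the set of points where $\Psi$
has corank at most $R$. The ideal generated by the minors of size $h-t$ of
$\Psi$ contains $|W'|$ linearly independent polynomials of degree at most $q+t$.
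\end{lem}
\begin{proof}
We first pass to a square system with transversal solutions. Choose a constant
$h\times R$ matrix $\Gamma$ such that the open set where $(\Psi\,|\,\Gamma)$ has
rank $h$ contains $W'$. Over this open set, the pairs $(x,[u])$ with
$u=(\varphi,z)\in L\oplus\C^R$ and $\Psi(x)\varphi+\Gamma z=0$ form a smooth
variety $X$ of dimension $t-1$.

Add $t-1$ general linear combinations of the coordinates of $z$ and of all the
$T_\alpha(x)\varphi$. We get a matrix $\Theta_0(x)$ with $h+t-1$ rows and $h+R$
columns. The base locus of these equations on $X$ lies over $W$, and away from
it they have finitely many solutions. So each $p\in W'$ is an isolated point of
the locus where $\Theta_0$ is not injective.

Now add a constant matrix $\tau$ to the last $t-1$ rows. In the space of pairs
$(x,\tau)$, the degeneracy locus has codimension at most
$(h+t-1)-(h+R)+1=n$. Its germ at $(p,0)$ is finite over the space of parameters
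$\tau$, hence surjects onto a neighbourhood of $0$. So for small $\tau$ there is
a solution near each $p\in W'$. The triples $(x,[u],\tau)$ solving the system,
with $(x,[u])\in X$, form an affine bundle over $X$. By generic smoothness, the
solutions on $X$ are therefore transversal for general $\tau$. Fix a small
general $\tau$, and call the resulting matrix $\Theta$. We have obtained $|W'|$
distinct points $p$, each with a transversal solution $(p,[u_p])$ of
$\Theta(x)u=0$.

For such a $p$, let $U_p\subset L\oplus\C^R$ be a coordinate hyperplane not
containing $u_p$. Let $f_p(x)$ be the determinant of the square map
$$U_p\oplus\C^n\longrightarrow\C^{h+t-1},\qquad
(u,y)\longmapsto\Theta(x)u+\sum_l y_l\,\frac{\partial\Theta}{\partial x_l}u_p .$$
Transversality says that $f_p(p)\ne0$. If $p'$ is another of our points, choose
$c\in\C$ with $u_{p'}-cu_p\in U_p$. The entries of $\Theta$ have degree at most
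one, so $(u_{p'}-cu_p,\ c(p'-p))$ is a nonzero element of the kernel at $x=p'$.
Thus $f_p(p')=0$, and the $f_p$ are linearly independent.

The homogeneous linear part of this square matrix has rank at most $q+t$, so
$\deg f_p\le q+t$. In its first $h$ rows, all columns but at most $t$ are
columns of $\Psi$. Laplace expansion along these rows puts $f_p$ in the stated
ideal.
\end{proof}

\begin{proof}[Proof of proposition \ref{project}]
Take $R=\lfloor\sqrt s\rfloor$ and $t=R+n$. The polynomial $\det\Psi$ has degree
at most $h$ and vanishes to order at least $R$ on $W\setminus W'$. By the
theorem of Waldschmidt and Skoda (\cite{W}, \cite{Sk}), a finite subset of
$\C^n$ on which a nonzero polynomial of degree $D$ vanishes to order $R$ lies on
a hypersurface of degree at most $nD/R$. So $W\setminus W'$ lies on a
hypersurface $\Sigma$ of degree $O(\sqrt s)$.

The pairs $([\varphi],[v])\in\P(L)\times\Sigma$ with $\varphi\in A\otimes v$
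form a linear section in the Segre embedding. Each point of $W\cap\Sigma$
contributes at least one irreducible component. The number of components of a
linear section is at most the degree (\cite{F}, ex.~12.3.1). Therefore
$$|W\setminus W'|\le\binom{h+n-2}{n-1}\deg\Sigma=o(s^n),\qquad
|W'|\ge\frac{s^n}{n!}-o(s^n).$$

Divide the polynomials of lemma \ref{separate} by the common factor of lemma
\ref{factor}. This gives $|W'|\le\sigma_{n+1}(q_n+nt)$. Hence $q_n=s-o(s)$, and
so
$$h-nq_n=o(s),\qquad q\le q_n+(h-nq_n)=s+o(s).$$
The corank of $\Psi$ at $v_0$ is at least $\kappa-(h-nq_n)$. So the polynomials
of lemma \ref{separate} vanish at $v_0$ to order at least
$\mu=\kappa-(h-nq_n)-t$. They are nonzero, so $\mu\le q+t$ and
$$|W'|\le\sigma_{n+1}(q+t)-\sigma_{n+1}(\mu-1).$$
This forces $\mu\le o(s)$, that is, $\kappa=o(s)$.

Finally, consider the pairs $([\varphi],[v])\in\P(\bar L)\times\P(\bar V)$ with
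$T_{\alpha_j}(v)\varphi=0$ for all $j\le q_n$. They form a closed set of
dimension at most $\kappa+n-2$. At each of its points some $T_\alpha(v)\varphi$
is nonzero, because $\bar L$ contains no tensor of rank one. So this set becomes
empty when we impose $T_\alpha(v)\varphi=0$ for $\kappa+n-1$ further general
forms $\alpha$. These forms and $\alpha_1,\dots,\alpha_{q_n}$ are the components
of the required map $\pi$.
\end{proof}

\section{Unstable hyperplanes}\label{unstable}
For $h=sn+i+1$ with $0\le i<n$, put
$$N_n(h)=\sigma_{n+1}(s)+\sigma_i(s+1)=\binom{s+n}{n}+\binom{s+i}{i-1}.$$

\begin{thm}\label{main}
For every $n\ge2$ there is an integer $h_0$ with the following property. Let $E$
be a Steiner sheaf on $\P^n$ with $h^0(E)=h\ge h_0$ and $W(E)$ finite. Then
$$|W(E)|\le N_n(h).$$
The bound is attained for every $h\ge h_0$. Equality forces $c_1(E)=s+1$ if
$i=0$, and $c_1(E)=s+2$ if $i>0$.
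\end{thm}
\begin{rem}\upshape
The condition $h\ge h_0$ cannot be dropped. A general
$L\subset\C^4\otimes\C^4$ of dimension $10$ contains $20$ tensors of rank one up
to scalars. Embedding the second factor in $V=\C^{10}$ gives a Steiner sheaf on
$\P^9$ with $20$ unstable hyperplanes, whereas $N_9(10)=10$.
\end{rem}
\begin{proof}
Write $m=s+1+c$, so that $\dim\bar L=s(n-1)+i-c$. We use (\ref{basic}), and we
take $\varepsilon$ and $\gamma$ from corollary \ref{numerical}. Throughout, $s$
is large.

\smallskip
\emph{Case $c\le0$.} Lemma \ref{BR} gives $|W(E)|\le\sigma_{n+1}(s+c)$. This is
at most $N_n(h)$, with equality only if $c=i=0$.

\smallskip
\emph{Case $1\le c\le i$.} Apply proposition \ref{loss} to $\bar L$ with $a=m$,
$e=c$ and $r=i-c$. Its first alternative gives
$$\len P(\bar L)\le\sigma_{n+1}(s)-\frac{s^{n-1}}{(n-1)!}+O(s^{n-2})<N_n(h).$$
In the second, the degrees $0\le j\le s+1$ contribute at most
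$$\sigma_{n+1}(s)+(c-1)+\sigma_{i-c+1}(s+1),$$
and $\dim P(\bar L)_{s+1}\le\sigma_{i-c}(s+1)$. The module vanishes in degrees
$\ge m=s+1+c$, and its dimension grows by a factor at most $n$ from one degree
to the next. For $c=1$ the length is thus at most $N_n(h)$. For $c\ge2$ it is at
most $\sigma_{n+1}(s)+O(s^{i-2})<N_n(h)$.

\smallskip
\emph{Case $i<c\le\varepsilon s$.} Corollary \ref{numerical} with $b=c$ gives
$|W(E)|<\sigma_{n+1}(s)$.

\smallskip
\emph{Case $c>\varepsilon s$.} Suppose that $|W(E)|\ge\sigma_{n+1}(s)$, and put
$b=\lfloor\varepsilon s\rfloor$. Proposition \ref{project} applies. Adding zero
components if necessary, we get $\pi:A\to\C^{s+1+b}$ mapping $\bar L$
isomorphically onto a space $\Lambda$ without tensors of rank one. The induced
map $P(\Lambda)\to P(\bar L)$ is bijective in degree one, hence onto in positive
degrees. As $b\le c$, corollary \ref{numerical} gives
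$$|W(E)|\le m+\len P(\Lambda)\le h+\sigma_{n+1}(s)-\gamma\,b\,s^{n-1}
<\sigma_{n+1}(s),$$
a contradiction.

\smallskip
The two families below attain the bound.
\end{proof}

\textbf{Family I} ($i=0$, $s\ge2$). Let $L\subset\C^{s+1}\otimes V$ be general
of dimension $sn+1$. The sheaf $E$ has rank $s(n-1)\ge n$, so it is a bundle.
The space $\P(L)$ meets the Segre variety $\P^s\times\P^n$ transversally in
$\binom{s+n}{n}$ points. Their images in $\P^{n\vee}$ are distinct, since two
points with the same image span a line of the Segre variety.

\medskip
\textbf{Family II} ($1\le i<n$). Let $A$ and $V$ be the spaces of polynomials in
one variable of degrees at most $s+1$ and $n$. Let $Q$ have $s+n+1$ simple roots
$z_0,\dots,z_{s+n}$. The preimage $L_0$ of $\C Q$ under multiplication is a
subspace of $A\otimes V$ of dimension $(s+1)n+1$. Up to scalars, its tensors of
rank one are the factorizations $Q=fv$. They correspond to the choices of $n$
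roots for $v$.

For $1\le u\le n-i$, consider the linear form $f\otimes v\mapsto f(z_0)v(z_u)$.
It is nonzero on a factorization exactly when $z_0$ is a root of $v$ and $z_u$
is not. For each $u$ there is a factorization on which only the $u$-th form is
nonzero. So these forms cut out a subspace $L\subset L_0$ of dimension
$sn+i+1$. It contains the $\binom{s+n}{n}$ factorizations with $v(z_0)\ne0$, the
$\binom{s+i}{i-1}$ factorizations in which $v$ vanishes at $z_0,\dots,z_{n-i}$,
and no others. The corresponding polynomials $f$ span $A$. Hence $L$ defines a
Steiner sheaf, and this sheaf has $N_n(h)$ unstable hyperplanes.

\begin{cor}
Let $k=sn+i$, with $0\le i<n$, be large compared with $n$, and let $m$ be
arbitrary. If a linear space of dimension $k$ meets the Segre variety
$\P^m\times\P^n$ in a finite set, this set has at most
$\binom{s+n}{n}+\binom{s+i}{i-1}$ points. The bound is attained when $m\ge s+1$.
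\end{cor}
\begin{proof}
Let $L$ be the span of the points $w\otimes v$ of the section, and $A$ the span
of the vectors $w$. They define a Steiner sheaf with $h\le k+1$, whose unstable
hyperplanes correspond bijectively to these points. The function $N_n$ is
increasing, so theorem \ref{main} concludes if $h\ge h_0$. If $h<h_0$, lemma
\ref{BR} bounds the number of points by the constant $\sigma_{n+1}(h_0)$.
\end{proof}

\section{A ``Schottky type'' theorem on the projective plane}\label{plane}
Let $n=2$. Let $Z\subset\P^{2\vee}$ be a finite scheme lying on no curve of
degree $r+1$, where $r\ge0$. Multiplication by linear forms defines a map
$$H^1(\mathcal J_Z(r))\otimes O_{\P^2}\longrightarrow
H^1(\mathcal J_Z(r+1))\otimes O_{\P^2}(1).$$
It is onto exactly when $Z$ has no $(r+3)$-secant line. The dual of its kernel
is then the \emph{generalized logarithmic bundle} $E_{r+1}(Z)$, a Steiner bundle
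of rank $r+2$ with $c_1=\deg Z-\binom{r+3}{2}$ (\cite{V2}, sections 3 and 6; we
allow $Z$ to be nonreduced).

\begin{thm}\label{schottky}
Let $E$ be a Steiner bundle of rank $\rho=r+2$ on $\P^2$ with $W(E)$ finite.
Then
$$w(E)\le c_1(E)+\binom{\rho+1}{2}.$$
Equality holds if and only if $E\simeq E_{r+1}(Z)$ for a finite scheme $Z$ lying
on no curve of degree $\rho$. Every such bundle has $W(E)=\mathrm{supp}\,Z$.
\end{thm}
\begin{rem}\upshape
For $\rho=2$ this is theorem \ref{old} on the plane. For reduced $Z$ the last
assertion is due to Vall\`es (\cite{V2}, prop.~6.1). The proof below shows that
the inequality also holds for sheaves, and that $m>\rho$. Together these give
the bound of theorem \ref{main} for $n=2$ and every $h$. For $s\ge2$ it is
attained by $E_{s-1}(Z)$, where $Z$ consists of $\binom{s+2}{2}+i$ general
points.
\end{rem}
\begin{proof}
Put $P=P(\bar L)$. On $\P^1$, the kernel of the surjection
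$\bar L^\perp\otimes O(-1)\to A^*\otimes O$ splits as
$\bigoplus_{u=1}^{m-\rho}O(-b_u-2)$, with $b_u\ge0$. Hence
$$P=\bigoplus_u\bigoplus_{j\ge0}H^1(O(j-b_u-2)),\qquad
\sum_u b_u=\dim P_1=\rho .$$
By (\ref{basic}),
$$w(E)\le m+\sum_u\binom{b_u+1}{2}\le m+\binom{\rho+1}{2}.$$

\smallskip
Suppose that equality holds. Then one $b_u$ equals $\rho$, the others vanish,
and $\ell$ is injective on $M$. Let $\mathcal P$ be the coordinate ring of the
affine plane $\ell=1$, and $\mathcal P_d$ the space of polynomials of degree at
most $d$. The $M_j$ form an increasing filtration of $H^0(\mathcal M)$. Let $D$
be the $\mathcal P$-module $H^0(\mathcal M)^*$, and let $D_j\subset D$ be the
annihilator of $M_j$. Then
$$D_{-1}=D,\qquad D_\rho=0,\qquad \mathcal P_dD_j\subset D_{j-d},\qquad
D_{j-1}/D_j=P_j^* .$$
Let $\xi$ span $D_{\rho-1}=P_\rho^*$. By Serre duality on $\P^1$, the map
$S_d\to P_{\rho-d}^*$ given by $f\mapsto f\xi$ is bijective for $d<\rho$ and
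injective for $d=\rho$. The same therefore holds for
$\mathcal P_d\to D_{\rho-1-d}$. So the annihilator of $\xi$ defines a finite
scheme $Z$ on no curve of degree $\rho$. Moreover
$$A=M_0^*=D/\mathcal P_{r+1}\xi,\qquad L=M_1^*=D/\mathcal P_r\xi,$$
and $V^*=\mathcal P_1$ maps $L$ to $A$ by multiplication.

We claim that $D=\mathcal P\xi$. Otherwise $D/\mathcal P\xi$ surjects onto the
residue field of a point. If $0\ne\ell'\in V^*$ vanishes at that point, then
$\ell':L\to A$ is not onto. This contradicts the local freeness of $E$ at
$[\ell']$. So $D=H^0(O_Z)$, $A=H^1(\mathcal J_Z(r+1))$ and
$L=H^1(\mathcal J_Z(r))$. That is, $E\simeq E_{r+1}(Z)$.

\smallskip
Conversely, let $E=E_{r+1}(Z)$ with $Z$ on no curve of degree $\rho$. Let
$p\notin Z$, and choose affine coordinates $x_1,x_2$ centred at $p$ on a chart
containing $Z$. An element of $L$ lying in $A\otimes p$ is the class of a
function $\varphi$ on $Z$ with $x_l\varphi=f_l\in\mathcal P_{r+1}$ for $l=1,2$.
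The polynomial $x_2f_1-x_1f_2$ vanishes on $Z$ and has degree at most $\rho$, so
it is zero. Thus $f_l=x_lg$ with $g\in\mathcal P_r$. As $x_1,x_2$ generate the
unit ideal on $Z$, we get $\varphi=g$, and the class is zero. Hence
$W(E)\subset\mathrm{supp}\,Z$.

The subspace $\mathcal P_{r+1}\subset H^0(O_Z)$ contains no nonzero ideal.
Indeed, a nonzero element of it has a multiple of degree exactly $\rho$, and
$\mathcal P_\rho$ injects into $H^0(O_Z)$. Dually, $A^*$ generates the
$\mathcal P$-module $H^0(O_Z)^*$. This module is therefore a quotient of
$\mathcal M$. So $W(E)=\mathrm{supp}\,Z$ and
$w(E)\ge\deg Z=c_1(E)+\binom{\rho+1}{2}$.
\end{proof}

\begin{thebibliography}{EGH}
\bibitem[A]{A} E. Arrondo, Schwarzenberger bundles of arbitrary rank on the
projective space, J. London Math. Soc. 82 (2010), 697--716.
\bibitem[AO]{AO} V. Ancona, G. Ottaviani, Unstable hyperplanes for Steiner
bundles and multidimensional matrices, Adv. Geom. 1 (2001), 165--192.
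\bibitem[DK]{DK} I. Dolgachev, M. Kapranov, Arrangements of hyperplanes and
vector bundles on $\P^n$, Duke Math. J. 71 (1993), 633--664.
\bibitem[E]{E} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.
\bibitem[EGH]{EGH} D. Eisenbud, M. Green, J. Harris, Higher Castelnuovo theory,
Ast\'erisque 218 (1993), 187--202.
\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[H]{H} R. Hartshorne, Connectedness of the Hilbert scheme, Publ. Math.
IH\'ES 29 (1966), 5--48.
\bibitem[LS]{LS} R. Lazarsfeld, J. Sheridan, Torelli theorems for some Steiner
bundles, arXiv:2208.13824.
\bibitem[O]{O} OpenAI, Commuting division-coefficient forms and the Artinian
Eisenbud--Green--Harris conjecture, preprint, 2026, github.com/openai/math.
\bibitem[Sk]{Sk} H. Skoda, Estimations $L^2$ pour l'op\'erateur $\bar\partial$
et applications arithm\'etiques, S\'eminaire P. Lelong 1975/76, Lecture Notes in
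Math. 578, Springer, 1977.
\bibitem[SS]{SS} B. Shapiro, M. Shapiro, On eigenvalues of rectangular matrices,
Proc. Steklov Inst. Math. 267 (2009), 248--255.
\bibitem[V1]{V1} J. Vall\`es, Nombre maximal d'hyperplans instables pour un
fibr\'e de Steiner, Math. Z. 233 (2000), 507--514.
\bibitem[V2]{V2} J. Vall\`es, Fibr\'es de Schwarzenberger et fibr\'es
logarithmiques g\'en\'eralis\'es, arXiv:0810.1603.
\bibitem[W]{W} M. Waldschmidt, Propri\'et\'es arithm\'etiques de fonctions de
plusieurs variables II, S\'eminaire P. Lelong 1975/76, Lecture Notes in Math.
578, Springer, 1977.
\end{thebibliography}
\end{document}
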